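\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\proofpart}[1]{\par\medskip\noindent\textbf{Part #1.}\ }
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\title{Universality of Online Discrepancy in Every Norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online vector balancing, random vectors arrive one at a time and each must
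be given a sign on arrival, so as to keep the signed sum small. For the maximum
norm of the final sum, with the number of vectors proportional to the dimension,
the optimal value was recently shown to have a limit which does not depend on
the law of the entries. We prove universality in every norm, for both terminal
and prefix discrepancy, and without the proportionality assumption. For
independent standardized sub-exponential entries, the optimal online discrepancy
equals the value of one Brownian control problem up to a factor $1+o(1)$,
whenever this value exceeds the mean norm of a Gaussian vector by a
polylogarithmic factor. The bounds are non-asymptotic and give a sharp threshold
for the success probability. They apply to all symmetric norms, and show that
Wigner and GOE matrices have asymptotically the same optimal online discrepancy
in every unitarily invariant norm.
\end{abstract}

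\tableofcontents

\section{Introduction}

Online vector balancing \citep{spencer} is a basic model of sequential decision
making in high dimension. Vectors $X_1,\ldots,X_n\in\R^d$ are revealed in turn,
and a sign $\eps_k\in\{-1,1\}$ must be fixed before $X_{k+1}$ is seen. The
player tries to keep $S_k=\sum_{i\le k}\eps_iX_i$ small in a given norm, either
at time $n$ (\emph{terminal} discrepancy) or at all times (\emph{prefix}
discrepancy).

For random inputs, the order of magnitude of the optimum is understood in many
settings. \citet{bs} attained terminal discrepancy $O(\sqrt d)$ in the maximum
norm for Rademacher vectors, \citet{gkpx} gave a matching lower bound when
$n\asymp d$, and \citet{wengiel} treated more general product laws. Bounds for
general norms, with logarithmic losses, were obtained by \citet{bjmss} and, even
against an oblivious adversary, by \citet{krr}. The operator norm of random
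matrices was studied by \citet{kz} and \citet{kl}. Such bounds do not decide
whether the optimal value itself depends on the law of the entries. The question
is delicate because an algorithm sees all of $X_k$ before choosing its sign, and
may exploit any feature of that law.

This paper shows that, to leading order, only the mean and variance of the
entries matter. The result has four features.
\begin{enumerate}[label=(\roman*)]
\item It holds in \emph{every norm}, with no coordinate structure assumed.
\item It covers \emph{prefix} as well as terminal discrepancy.
\item It allows \emph{any relation between $n$ and $d$}, which enter the error
only through $\log(nd)$.
\item It is \emph{non-asymptotic}, and both the achievability bound and the
converse hold with high probability.
\end{enumerate}

The nearest earlier results are those of \citet{fjln} and \citet{jl}. Both
concern terminal discrepancy in the maximum norm with $n\asymp d$. The first
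paper identified the limiting optimum for Gaussian entries as the value of a
scalar Brownian control problem with drift constraint $\sqrt{2/\pi}$. It also
proved the lower bound for all entries with four moments, and asked whether the
upper bound is universal. The second paper answered this affirmatively. These
proofs follow the coordinates of $S_k$ one at a time, which is natural for the
maximum norm but is not available for a norm such as the operator norm. We are
not aware of an earlier universality theorem for general norms, for the operator
norm, or for prefix discrepancy. In their own setting, \citet{jl} need weaker
moment assumptions than we do, and give an explicit low-cost algorithm. We make
no claim about running time.

Section~\ref{sec:main} states the general result (Theorem~\ref{thm:main}) and a
version with a relative error (Proposition~\ref{pro:simple}), and explains the
two main steps of the proof. Section~\ref{sec:app} specializes to symmetric
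norms, Wigner matrices and correlated coordinates. Section~\ref{sec:conc}
concludes, and Appendix~\ref{sec:proofs} contains the proofs.

\subsection{Notation}

The Euclidean norm is $|\cdot|$, and $\B_1,\B_2$ are the unit balls of $\ell_1$
and $\ell_2$ in $\R^d$. Throughout, $\|\cdot\|$ is a non-zero seminorm on $\R^d$,
$G$ is a standard Gaussian vector, and
\[
\ell=\E\|G\|,\qquad \sigma=\max_{|x|\le1}\|x\|,\qquad
k_*=(\ell/\sigma)^2,\qquad c_0=\sqrt{2/\pi}.
\]
Thus $k_*$ is the Dvoretzky dimension, and $\ell\ge c_0\sigma$. The letters $C$
and $c$ denote positive universal constants which may change from line to line,
and $C_K$ depends only on $K$. We write $x_+=\max\{x,0\}$,
$x\wedge y=\min\{x,y\}$ and $x_{<j}=(x_1,\ldots,x_{j-1})$, with $x_{\le j}$ and
$x_{>j}$ defined similarly.

\section{Main results}\label{sec:main}

Let $X_1,\ldots,X_n$ be independent copies of a random vector $X\in\R^d$. An
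\emph{online signing} chooses each $\eps_k$ as a function of $X_{\le k}$ and of
an independent random seed. For a finite sequence or a continuous path $y$, let
$\Phi(y)$ be either the seminorm of its final value or the maximum of its
seminorm. One choice is fixed throughout, and all results hold for both. The
optimal online discrepancy is
\[
D_n(X)=\inf\E\,\Phi(S_1,\ldots,S_n),
\]
the infimum being over online signings. For a compact convex set
$A=-A\subseteq\R^d$ and $T>0$, put
\[
V_T(A)=\inf_a\ \E\,\Phi\Big(W_t+\int_0^ta_u\,du:\ 0\le t\le T\Big),
\qquad V_n=V_n(c_0\B_2).
\]
Here $W$ is a standard $d$-dimensional Brownian motion in some filtration, and
$a$ is progressively measurable with values in $A$. The number $V_n$ does not
involve the law of $X$.

\begin{theorem}[Universality of online discrepancy]\label{thm:main}
Suppose that the coordinates of $X$ are independent, have mean zero and variance
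one, and are bounded in absolute value by $b$. For $\delta\in(0,1]$, set
\[
\Lambda=\log(2bnd),\qquad
\Delta=\delta V_n+C\delta^{-5}b^7\Lambda^4\,\ell .
\]
\begin{enumerate}[label=(\roman*)]
\item Some online signing satisfies
$\E\big(\Phi(S)-V_n-\Delta\big)_+\le C\ell/(nd)$.
\item Every online signing satisfies
$\E\big(V_n-\Delta-\Phi(S)\big)_+\le C\ell/(nd)$.
\end{enumerate}
\end{theorem}

The additive error is the size $\ell$ of one Gaussian input, multiplied by a
polylogarithmic factor. No other feature of the norm appears. The coordinates
need not be symmetric or identically distributed.

\subsection{A simplified formulation}

Truncating the entries and optimizing over $\delta$ gives the following form,
which includes Gaussian inputs.

\begin{proposition}[Sharp threshold for sub-exponential entries]\label{pro:simple}
Suppose that the coordinates $X^i$ of $X$ are independent with mean zero,
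variance one and $\E\exp(|X^i|/K)\le2$. Let $\eta$ satisfy
\begin{equation}\label{eq:eta}
C_K\Big(\frac{\ell\,\log^{11}(2nd)}{V_n}\Big)^{1/6}\le\eta\le1 .
\end{equation}
Then $|D_n(X)-V_n|\le\eta V_n$. Moreover, some online signing has
\[
\P\big(\Phi(S)>(1+\eta)V_n\big)\le\frac1{nd},
\]
while every online signing has
\[
\P\big(\Phi(S)<(1-\eta)V_n\big)\le\frac1{nd}.
\]
\end{proposition}

Condition \eqref{eq:eta} can be checked without solving the control problem,
since every seminorm satisfies
\begin{equation}\label{eq:lower}
V_n\ge\tfrac14\,\ell\,\sqrt{n\wedge k_*}.
\end{equation}

\begin{corollary}[General norms]\label{cor:general}
Proposition~\ref{pro:simple} applies with
$\eta=C_K\log^2(2nd)\,(n\wedge k_*)^{-1/12}$ whenever this is at most one. In
particular, $D_n(X)/D_n(G)\to1$ if $K$ is fixed and
$(n\wedge k_*)/\log^{24}(2nd)\to\infty$.
\end{corollary}

\begin{remark}[A logarithmic factor is necessary]
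Take $d=1$ and prefix discrepancy. Rademacher inputs have $D_n(X)=1$, while
$D_n(G)\ge\frac12\E\max_{k\le n}|G_k|\ge c\sqrt{\log n}$ for independent standard
Gaussians $G_k$. Thus two laws can differ by an unbounded multiple of $\ell$,
and universality fails without a condition such as \eqref{eq:eta}. We have not
tried to optimize the exponents.
\end{remark}

\subsection{Method of proof}

The conditional mean of $\eps_kX_k$ given the past lies in the zonoid
\[
\cZ=\big\{\E[f(X)X]:\ f \text{ measurable},\ |f|\le1\big\},
\]
and every point of $\cZ$ is attainable. For Gaussian inputs $\cZ=c_0\B_2$.
The proof first shows that the optimum is close to $V_n(\cZ)$, and then that
$V_n(\cZ)$ is close to $V_n$.

The first step compares the martingale part of $S$, over a block of
polylogarithmic length, with a Gaussian vector (Lemma~\ref{lem:mart}). It uses
Lindeberg replacement \citep[see][]{chatterjee} after Gaussian smoothing.
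\citet{cmu} combine these tools with added Gaussian variance to couple general
vector martingales, but for vectors like ours their bounds grow polynomially in
$d$. Here the test functions are convex, so changing the Gaussian variance by a
factor $1\pm\delta$ absorbs the third-order error in each coordinate. A related
convex comparison for log-concave summands appears in \citet{harge}. Like
\citet{jl}, we condition on the sign to obtain a bounded density with respect to
a product measure. We then use a barycentric coupling in the sense of
\citet{marton} and \citet{grst}, whose error is small in Euclidean norm.

The second step is needed because $\cZ$ is not close to $c_0\B_2$. For Rademacher
inputs it contains the unit coordinate vectors, while in some other directions
it falls short of radius $c_0$. The two sets do agree up to a multiple of $\B_1$.
Lemma~\ref{lem:sparse} shows that an extra drift in a multiple of $\B_1$ is of
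almost no use. Such a drift can be described with few bits, so it can be sampled
in advance, and the noise can then be steered slowly to agree with it. Once the
drift is independent of the noise, symmetry and convexity remove it. To control
the steering speed at all times we use a backward pigeonholing, similar to the
regularization of trees in \citet{bourgain}.

\section{Applications}\label{sec:app}

In this section the entries satisfy the assumptions of
Proposition~\ref{pro:simple}, and each stated value of $\eta$ is assumed to be at
most one.

\subsection{Symmetric norms}

A norm is symmetric if it is invariant under permutations and sign changes of
the coordinates. Its Dvoretzky dimension may be as small as $\log d$, but
\eqref{eq:eta} still holds.

\begin{corollary}[Symmetric norms]\label{cor:sym}
For every symmetric norm, Proposition~\ref{pro:simple} applies with
\[
\eta=C_K\log^2(2nd)\,(n\wedge d)^{-1/12}.
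\]
\end{corollary}

For terminal discrepancy in the maximum norm with $n\asymp d$, this and the
Gaussian limit of \citet{fjln} recover the limit theorem of \citet{jl} for
sub-exponential entries. The corollary adds a polynomial rate for the comparison
with Gaussian inputs. It also covers all $\ell_p$-norms, prefix discrepancy, and
all horizons from $\log^{25}d$ to $\exp(d^{1/25})$ as $d\to\infty$.

\subsection{Wigner matrices}

Let $d=p(p+1)/2$. Identify $x\in\R^d$ with the symmetric $p\times p$ matrix
$M(x)$ having entries $x_{ij}$ above the diagonal and $\sqrt2\,x_{ii}$ on it.
Then $M(X)$ is a Wigner matrix and $M(G)$ is a GOE matrix.

\begin{corollary}[Online matrix discrepancy]\label{cor:matrix}
Let $\|x\|=N(M(x))$, where $N$ is any unitarily invariant norm. Then
Proposition~\ref{pro:simple} applies with
\[
\eta=C_K\log^2(2np)\,(n\wedge p^2)^{-1/12}.
\]
\end{corollary}

For the operator norm, \citet{kz} bounded the online discrepancy of Wigner
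matrices with a logarithmic loss. \citet{kl} obtained sharper results for GOE
matrices when $n\asymp p^2$, with algorithms whose analysis rests on rotational
invariance. By Corollary~\ref{cor:matrix}, every leading-order upper or lower
bound on the optimal online discrepancy of GOE matrices in this regime also holds
for Wigner matrices, with the same constant.

\subsection{Correlated coordinates}

Inputs of the form $TX_k$, with $T$ a fixed matrix, are covered by the seminorm
$x\mapsto\|Tx\|$. For Euclidean imbalance and covariance $\Sigma=TT^{\mathsf T}$,
the quantity $k_*$ is comparable to the effective rank
$\operatorname{tr}\Sigma/\|\Sigma\|_{\mathrm{op}}$. When this and $n$ are large
as in Corollary~\ref{cor:general}, the optimal imbalance depends to leading order
only on $\Sigma$ and $n$.

\section{Conclusion}\label{sec:conc}

We showed that optimal online signing of vectors with independent light-tailed
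entries is governed, in every norm, by Brownian motion with a drift of speed at
most $\sqrt{2/\pi}$. Finding a sharp constant for any such law therefore reduces
to the Gaussian case. We have not addressed the evaluation of $V_n$ for
particular norms, the optimal error exponents, or the existence of efficient
algorithms attaining the optimum.

\appendix
\section{Proofs of main results}\label{sec:proofs}

By homogeneity we take $\sigma=1$, so that $\|x\|\le|x|$ and $\ell\ge c_0$. Note
that $b\ge1$. Fix $\delta\in(0,1/10]$ and set
\[
\tau=e^{-10\Lambda},\qquad s=\frac{C_1b^2\Lambda}{\delta^2},\qquad
L=\Big\lceil\frac{C_3b^6\Lambda^3}{\delta^5}\Big\rceil,\qquad
r=C_2b\Lambda^{3/2}\sqrt L .
\]
The universal constants $C_1,C_2,C_3$ are chosen large, in this order. In
particular,
\begin{equation}\label{eq:par}
s\le\delta^2L/2,\qquad r\le\delta L/(2b).
\end{equation}
In the lemmas, $X$ is as in Theorem~\ref{thm:main} and its law $\mu$ has finite
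support. From Lemma~\ref{lem:disc} onwards we also assume $L\le n$, and write
$m=\lfloor n/L\rfloor$. Both restrictions are removed in the proof of the theorem.

Let $\cC$ be the class of convex functions on $\R^d$ which are $1$-Lipschitz for
$|\cdot|$. For $H\in\cC$, define
\[
P_tH(x)=\E H(x+\sqrt t\,G),\qquad H_u(x)=\min_{|z|\le u}H(x+z).
\]
Both operations preserve $\cC$, and $P_tH$ increases with $t$. Also
\begin{equation}\label{eq:inf}
H_u(x+z)\le H(x)+(|z|-u)_+ .
\end{equation}

We use the following published results. Write $E^u=E+u\B_2$, and let $\gamma$ be
the law of $G$.
\begin{enumerate}[label=(F\arabic*)]
\item If $\mu$ is a product measure on $[-b,b]^d$ and $E$ is closed and convex,
then $\mu(E)(1-\mu(E^u))\le e^{-u^2/(16b^2)}$ \citep[Theorem~4.1.1]{talagrand}.
\item Every Borel set $E$ has $\gamma(E)(1-\gamma(E^u))\le e^{-u^2/4}$
\citep{maurey}.
\item Let $Y$ be a random vector and $\mathcal H$ a countably generated
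$\sigma$-algebra. Suppose that, almost surely,
$\P(Y\in E\mid\mathcal H)\le\gamma(E^u)+\tau$ for all Borel sets $E$. Then an
extension of the probability space carries $Y'\sim\gamma$, independent of
$\mathcal H$, with $\P(|Y-Y'|>u)\le\tau$. This is a conditional form of Strassen's
theorem; see \citet[Theorem~4]{mp} and \citet[Lemma~B.1]{cmu}.
\item If the $\xi_i$ are independent and centered with $\sum_i\E\xi_i^2=1$, the
$1$-Wasserstein distance from $\sum_i\xi_i$ to a standard normal variable is at
most $\sum_i\E|\xi_i|^3$ \citep{goldstein}.
\end{enumerate}

\subsection{Preliminary lemmas}

\begin{lemma}[Attainable drifts and step sizes]\label{lem:zonoid}
Each of $\cZ$ and $c_0\B_2$ contains $(2b)^{-1}\B_2$, is contained in $\B_2$, and
is contained in the sum of the other and $b\B_1$. Further,
\begin{equation}\label{eq:max}
\E\Big(\max_{k\le n}\|X_k\|-Cb\sqrt\Lambda\,\ell\Big)_+\le\tau .
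\end{equation}
\end{lemma}

\begin{proof}
The set $\cZ$ is compact, convex and symmetric, with support function
$h(u)=\E|\langle u,X\rangle|$. Let $|u|=1$. Then $h(u)\le1$, and
$\E\langle u,X\rangle^4\le3b^2$ gives $h(u)\ge1/(2b)$ by H\"older's inequality.
By (F4), $|h(u)-c_0|\le b\sum_i|u_i|^3\le b\max_i|u_i|$. The right side is the
support function of $b\B_1$, so the inclusions follow.

Symmetrization and contraction give $\E\|X\|\le Cb\ell$. By (F1),
$\P(\|X\|>2\E\|X\|+u)\le2e^{-u^2/(16b^2)}$. A union bound and integration give
\eqref{eq:max}.
\end{proof}

We next introduce a control problem in discrete time. Let $G_1,\ldots,G_q$ be
standard Gaussian vectors adapted to a filtration $(\cG_j)_{j\ge0}$, with $G_j$
independent of $\cG_{j-1}$. For a compact convex set $A=-A$, put
\[
U_{q,t}(A)=\inf\E\,\Phi(Y_1,\ldots,Y_q),\qquad
Y_j=\sum_{i\le j}\big(\sqrt t\,G_i+ta_i\big),
\]
where $a_i\in A$ is $\cG_i$-measurable. Let $\Psi(x_1,\ldots,x_q)$ be $\Phi$
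evaluated at the partial sums of the $x_i$. Define $J_q=\Psi$ and
\begin{equation}\label{eq:dp}
J_{j-1}(x_{<j})=\E\min_{a\in A}J_j\big(x_{<j},\sqrt t\,G+ta\big).
\end{equation}
By backward induction, $J_j$ is jointly convex and $1$-Lipschitz in each argument,
and $J_0=U_{q,t}(A)$. Taking minimizers in \eqref{eq:dp} gives an optimal control
in which $a_j$ is a Borel function of $G_{\le j}$.

\begin{lemma}[Averaging]\label{lem:avg}
Let $Y_j=z_j+\sum_{i\le j}(\sqrt t\,G_i+ta_i)$, where $z_j\in\R^d$ and
$\rho_i\ge0$ are integrable and $\cG_0$-measurable, and $a_i\in A+\rho_i\B_2$ is
$\cG_i$-measurable. Then there are
$\bar a_i=\bar a_i(G_{\le i})\in A+(\E\rho_i)\B_2$ such that
$\bar Y_j=\sum_{i\le j}(\sqrt t\,G_i+t\bar a_i)$ has
$\E\Phi(\bar Y)\le\E\Phi(Y)$.
\end{lemma}

\begin{proof}
Let $\hat a_i(g)$ and $\hat Y(g)$ be the conditional expectations of $a_i$ and $Y$
given $G_{\le q}=g$. Since $G_{>i}$ is independent of $\cG_i$, the function
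$\hat a_i$ depends only on $g_{\le i}$. By Jensen's inequality, its distance from
$A$ is at most $\E\rho_i$. Put $\bar a_i(g)=(\hat a_i(g)-\hat a_i(-g))/2$. Each
$z_j$ contributes only a constant to $\hat Y$, so
$\bar Y(g)=(\hat Y(g)-\hat Y(-g))/2$. The claim follows because $\Phi$ is a
seminorm and the Gaussian law is symmetric.
\end{proof}

\begin{lemma}[Discretization and scaling]\label{lem:disc}
The function $T\mapsto V_T(A)$ is non-decreasing for $A\subseteq2\B_2$. Suppose
that $A\subseteq\B_2$ and $t\in[L/2,2L]$, and that $\theta$ and $qt/(mL)$ lie in
$[1-5\delta,1+5\delta]$. Then
\[
|U_{q,t}(\theta A)-V_n(A)|\le C\delta V_n(A)+CL\ell .
\]
\end{lemma}

\begin{proof}
First take any $t>0$, $q\ge1$, $A\subseteq2\B_2$ and $T\in[qt,(q+1)t]$. We claim
that
\begin{equation}\label{eq:disc}
|U_{q,t}(A)-V_T(A)|\le C\big(t+\sqrt{t\log 2q}\big)\ell .
\end{equation}
Let $O=\max_{0\le j\le q}\sup_{u\le t}\|W_{jt+u}-W_{jt}\|$. By L\'evy's inequality
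and Gaussian concentration, $\E O\le C\sqrt{t\log2q}\,\ell$. Sampling a controlled
path at multiples of $t$ gives a discrete control, and increases $\Phi$ by at most
$O+2t$. Conversely, given a discrete control, apply the drift $a_j$ during
$(jt,(j+1)t]$, with $a_0=0$. On this interval the path is within $O+2t$ of $Y_j$,
where $Y_0=0$. This proves \eqref{eq:disc}.

Treating the first increment as an initial position, Lemma~\ref{lem:avg} gives
$U_{q,t}(A)\le U_{q+1,t}(A)$. Letting $t\to0$ in \eqref{eq:disc} shows that $V_T(A)$
is non-decreasing. Brownian scaling gives
$V_{\theta^2T}(A)=\theta V_T(\theta A)$ for every $\theta>0$. Hence
\[
V_T(A)\le V_{\theta^2T}(A)\le\theta V_T(A)\qquad\text{for }\theta\ge1 .
\]
Under the hypotheses of the lemma, it follows that
$|V_{qt}(\theta A)-V_{mL}(A)|\le C\delta V_{mL}(A)$. Finally, by \eqref{eq:disc},
both $|U_{q,t}(\theta A)-V_{qt}(\theta A)|$ and $|V_{mL}(A)-V_n(A)|$ are at most
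$CL\ell$.
\end{proof}

\begin{lemma}[Lindeberg replacement with a perturbed variance]\label{lem:lind}
For $H\in\cC$, $t\ge s$, $x\in\R^d$ and either sign,
\[
P_{t+1-\delta}H(x)-\tau\le\E P_tH(x\pm X)\le P_{t+1+\delta}H(x)+\tau .
\]
\end{lemma}

\begin{proof}
Replace the coordinates of $\pm X$ one at a time by independent centered normal
variables, all of variance $1-\delta$ or all of variance $1+\delta$. After
averaging over the other coordinates, the function of the coordinate being
replaced is $f=h*\phi_s$. Here $\phi_s$ is the centered normal density of variance
$s$, and $h$ is convex and $1$-Lipschitz on $\R$. Thus $h''$ is a positive measure
of mass at most $2$. For a centered variable $\xi$, Taylor's formula gives
\[
\E f(\xi)-f(0)=\int w_\xi(y)\,h''(dy),\qquad
w_\xi(y)=\E\Big[\xi^2\int_0^1(1-u)\phi_s(y-u\xi)\,du\Big]\ge0 .
\]
Let $\xi$ be the original coordinate or its replacement. Put
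$y_0=C_0\sqrt{s\Lambda}$, where $C_0$ is a large universal constant. For
$|y|>y_0$,
\[
w_\xi(y)\le2\phi_s(y_0/2)+\phi_s(0)\,\E\big[\xi^2;|\xi|>y_0/2\big]\le\tau/(2d).
\]
For $|y|\le y_0$ and $\alpha=y_0/s$, we have
$|\phi_s(y-v)/\phi_s(y)-1|\le(\alpha|v|+v^2/s)e^{\alpha|v|}$. Since
$\alpha b=C_0\delta/\sqrt{C_1}$, taking $C_1$ large yields
\[
\Big|\frac{w_\xi(y)}{\phi_s(y)}-\frac{\E\xi^2}{2}\Big|
\le C\Big(\alpha b+\frac{b^2}s\Big)\le\frac\delta4 .
\]
So on $[-y_0,y_0]$, the kernel of the original coordinate lies between the kernels
of the two normal variables. Each replacement therefore moves the expectation in
the required direction, up to an error $\tau/d$.
\end{proof}

\begin{lemma}[Barycentric coupling]\label{lem:bary}
Let $\nu,\nu'$ be probability measures with $\nu,\nu'\le\mu/p$. For each $R>0$
there is a coupling $Y\sim\nu$, $Y'\sim\nu'$ with
\[
\E\big(|Y-\E[Y'\mid Y]|-R\big)_+\le2b\sqrt d\,p^{-1}e^{-R^2/(32b^2)} .
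\]
\end{lemma}

\begin{proof}
Let $H\in\cC$ and $u\in\R$. Applying (F1) to the set $\{H\le u\}$ gives
$\nu'(H\le u)\,\nu(H_R>u)\le p^{-2}e^{-R^2/(16b^2)}$. Therefore
\[
\nu(H_R>u)-\nu'(H>u)\le\nu(H_R>u)\wedge\nu'(H\le u)\le p^{-1}e^{-R^2/(32b^2)} .
\]
The middle expression vanishes unless $u$ is in the range of $H$ on $[-b,b]^d$,
an interval of length at most $2b\sqrt d$. Integrating, we see that
$\int H_R\,d\nu-\int H\,d\nu'$ is at most the asserted bound.

It remains to dualize, as in \citet{grst}. All supports are finite. By the minimax
theorem, the least value of the left side over couplings equals
\[
\max_{|e(\cdot)|\le1}\ \min_{\text{couplings}}\
\E\big[\langle e(Y),Y-Y'\rangle-R|e(Y)|\big].
\]
Fix $e$. By linear programming duality, the inner minimum is
$\int f\,d\nu-\int g\,d\nu'$ for some $f,g$ satisfying
$f(y)-g(y')\le\langle e(y),y-y'\rangle-R|e(y)|$ on the supports. The function
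\[
H(x)=\max_{y\in\operatorname{supp}\nu}
\big\{f(y)+\langle e(y),x-y\rangle+R|e(y)|\big\}
\]
belongs to $\cC$. It satisfies $H\le g$ on the support of $\nu'$, and $H_R\ge f$
on that of $\nu$. The first paragraph completes the proof.
\end{proof}

\subsection{Main results}

The next lemma compares a block of signed inputs with a Gaussian vector. It holds
for every online signing, and controls tails as well as expectations.

\begin{lemma}[Convex comparison for signed martingales]\label{lem:mart}
Take any online signing of $X_1,\ldots,X_L$, let $\cF_k$ be generated by
$(X_i,\eps_i)_{i\le k}$, and put
$M=\sum_{k\le L}(\eps_kX_k-\E[\eps_kX_k\mid\cF_{k-1}])$. Every $H\in\cC$ satisfies
\begin{align}
\E\big(H_r(M)-P_{(1+2\delta)L}H(0)\big)_+&\le CL\tau,\label{eq:up}\\
\E\big(P_{(1-\delta)L}H_r(0)-P_sH(M)\big)_+&\le CL\tau.\label{eq:down}
\end{align}
\end{lemma}

\begin{proof}
Let $\Q$ be a probability measure on $\cF_L$ for which the maximum of $d\Q/d\P$ is
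at most $\tau^{-3}$ times its minimum. Put
$\xi_k=\eps_kX_k-\E_\Q[\eps_kX_k\mid\cF_{k-1}]$.

\proofpart{1: decoupling one step}
Work under $\Q$, conditionally on $\cF_{k-1}$, and drop the index $k$. Given
$\eps=\pm1$, the law of $X$ is at most $\mu/(\tau^3q_\pm)$, where $q_\pm$ is the
probability of that sign. Choose $R=Cb\sqrt\Lambda$ so that
$4b\sqrt d\,\tau^{-3}e^{-R^2/(32b^2)}\le\tau$. For each sign, apply
Lemma~\ref{lem:bary} to this conditional law and $\mu$, in either order. We obtain
two couplings. In each, $X'\sim\mu$ is independent of $\eps$, and respectively
\begin{equation}\label{eq:couple}
\xi=\E[\eps X'\mid\eps,X]+\zeta+\zeta',\qquad\qquad
\E[\xi\mid\eps,X']=\eps X'+\zeta+\zeta',
\end{equation}
where $\E\zeta=0$, $|\zeta|\le2R$ and $\E|\zeta'|\le2\tau$.

To see this, let $D=\eps(X-\E[X'\mid\eps,X])$ in the first case and
$D=\eps(\E[X\mid\eps,X']-X')$ in the second. Then $\E D=\E[\eps X]$ and
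$\E(|D|-R)_+\le\tau$. Let $\zeta$ be the projection of $D$ onto $R\B_2$, minus its
mean, and let $\zeta'=D-\E D-\zeta$. In the first coupling, $\zeta$ and $\zeta'$
are functions of $(\eps,X)$.

\proofpart{2: a penalty for the coupling errors}
Following \citet{pinelis}, we use the hyperbolic cosine. Put
\[
\lambda=\frac1{2R\sqrt L},\qquad
\psi_k(z)=\tau(1+2/L)^{L-k}\cosh(\lambda|z|).
\]
The Hessian of $\cosh(\lambda|z|)$ has norm at most $\lambda^2\cosh(\lambda|z|)$.
Taylor's formula thus gives, for $\zeta$ as above,
\begin{equation}\label{eq:psi}
\E\psi_k(z\pm\zeta)\le\big(1+2\lambda^2R^2e^{2\lambda R}\big)\psi_k(z)
\le\psi_{k-1}(z).
\end{equation}
Also $\psi_0(0)\le8\tau$, and $\psi_L(z)\ge(|z|-r_0)_+$ with
$r_0=\lambda^{-1}\log(2/(\lambda\tau))$. Choose $C_2$ so that $r_0\le r/2$.

\proofpart{3: the upper comparison}
Take $\Q=\P$ and the first coupling in \eqref{eq:couple}. Let
$M_k=\sum_{i\le k}\xi_i$, $z_k=\sum_{i\le k}\zeta_i$ and
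$t_k=s+(1+\delta)(L-k)$. By Jensen's inequality, Lemma~\ref{lem:lind} and
\eqref{eq:psi}, the process
\[
P_{t_k}H(M_k-z_k)+\psi_k(z_k)-3k\tau
\]
is a supermartingale. Put $T=(1+2\delta)L$, so that $t_0\le T$. Using
\eqref{eq:inf} and $H\le P_sH$, we obtain
\begin{equation}\label{eq:mean}
\E H_{r/2}(M)\le P_TH(0)+(3L+8)\tau\qquad\text{for all }H\in\cC .
\end{equation}

Let $h=P_TH(0)$. The variance of $H(\sqrt T\,G)$ is at most $T$, so Cantelli's
inequality gives $\P(H(\sqrt T\,G)\le h+\tau)\ge\tau^2/(\tau^2+T)$. By (F2), for
$C_2$ large,
\[
\P\big(H_{r/2}(\sqrt T\,G)>h+\tau\big)\le\tau^2/T .
\]
As $H_{r/2}\le H$, the Cauchy--Schwarz inequality shows that
$\E(H_{r/2}(\sqrt T\,G)-h)_+\le2\tau$. Applying \eqref{eq:mean} to the function
$(H_{r/2}-h)_+\in\cC$ proves \eqref{eq:up}.

\proofpart{4: the lower comparison under $\Q$}
Now let $\Q$ be general, $t_k=s+(1-\delta)(L-k)$, and
\[
F_k(x)=\sup_z\big\{P_{t_k}H_r(x+z)-\psi_k(z)\big\}.
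\]
Then $F_k\in\cC$. Use the second coupling in \eqref{eq:couple}. Conditionally on
$\cF_{k-1}$, for all $x$ and $z$,
\begin{align*}
\E_\Q F_k(x+\xi_k)
&\ge\E F_k(x+\eps X'+\zeta)-2\tau\\
&\ge\E\big[P_{t_k}H_r(x+z+\eps X')-\psi_k(z-\zeta)\big]-2\tau\\
&\ge P_{t_{k-1}}H_r(x+z)-\psi_{k-1}(z)-3\tau .
\end{align*}
Take the supremum over $z$ and iterate. With $h=P_{(1-\delta)L}H_r(0)$, this gives
\[
\E_\Q F_L\Big(\sum_k\xi_k\Big)\ge F_0(0)-3L\tau\ge h-(3L+8)\tau .
\]
Write $\sum_k\xi_k=M-\Gamma$, where $\Gamma=\sum_k\Gamma_k$ and
$\Gamma_k=\E_\Q[\eps_kX_k\mid\cF_{k-1}]-\E[\eps_kX_k\mid\cF_{k-1}]$. By
\eqref{eq:inf},
\[
F_L(M-\Gamma)\le P_sH(M)+(|\Gamma|-r/2)_+ .
\]

To bound $\Gamma$, put $\chi_k=\eps_k\langle\Gamma_k/|\Gamma_k|,X_k\rangle$, with
$0/0=0$. Then
\[
|\Gamma|\le\sum_k|\Gamma_k|
=\sum_k\big(\chi_k-\E[\chi_k\mid\cF_{k-1}]\big)
-\sum_k\big(\chi_k-\E_\Q[\chi_k\mid\cF_{k-1}]\big).
\]
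By Hoeffding's inequality, $\chi_k$ has conditional sub-Gaussian norm at most $Cb$
under $\P$. The density bound makes this norm at most $Cb\sqrt\Lambda$ under $\Q$.
Apply the sub-Gaussian Azuma inequality to the first sum under $\P$, and to the
second under $\Q$. We get
\[
\Q(|\Gamma|>u)\le\tau^{-3}e^{-cu^2/(b^2L)}+e^{-cu^2/(b^2\Lambda L)} .
\]
For $C_2$ large, it follows that $\E_\Q(|\Gamma|-r/2)_+\le\tau$. Hence
\begin{equation}\label{eq:tilt}
\E_\Q[P_sH(M)-h]\ge-(3L+9)\tau .
\end{equation}

\proofpart{5: choosing $\Q$}
Take $d\Q/d\P$ proportional to $\mathbf 1\{P_sH(M)<h\}+\tau^2$, which is
admissible. Then \eqref{eq:tilt} gives
\[
\E(h-P_sH(M))_+\le2(3L+9)\tau+\tau^2\,\E|P_sH(M)-h| .
\]
Since $|P_sH(M)-h|\le|M|+r+2\sqrt{Ld}\le5bn\sqrt d\le1/\tau$, we obtain
\eqref{eq:down}.
\end{proof}

The second main lemma removes the dependence on the set of attainable drifts.

\begin{lemma}[Removal of sparse drifts]\label{lem:sparse}
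Let $A,A'\subseteq\B_2$ be compact, convex and symmetric, with
$(2b)^{-1}\B_2\subseteq A'$ and $A\subseteq A'+b\B_1$. Then
\[
V_n(A')\le(1+C\delta)V_n(A)+CL\ell .
\]
\end{lemma}

\begin{proof}
Put $w=\lceil\delta m\rceil$. Let $q=m$ for terminal discrepancy, and $q=m+w-1$
for prefix discrepancy. Then $m\le q\le(1+\delta)m$. By Lemma~\ref{lem:disc}, it
suffices to prove
\begin{equation}\label{eq:goal}
U_{m,L}\big((1+2\delta)A'\big)\le U_{q,L}(A)+1 .
\end{equation}
Fix an optimal control $a_j=a_j(G_{\le j})$ for $U_{q,L}(A)$, with path $Y$.

\proofpart{1: encoding the sparse part}
We use Maurey's empirical method. A point of $b\B_1$ is the mean of a random
element of $\{0,\pm be_1,\ldots,\pm be_d\}$, where the $e_i$ are the coordinate
vectors. It is therefore within Euclidean distance $\delta/(2b)$ of an average of
$\lceil4b^4/\delta^2\rceil$ such elements. The set $\cN$ of these averages
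satisfies
\[
\log(2|\cN|)\le Cb^4\Lambda/\delta^2,\qquad A\subseteq(1+\delta)A'+\cN .
\]
Choose Borel functions $v_j=v_j(G_{\le j})\in\cN$ with
$a_j-v_j\in(1+\delta)A'$.

\proofpart{2: backward labelling}
We define labels $\omega_j=(v_j,I_j)$ for $j=q,\ldots,1$, starting from $I_q=0$.
Once $\omega_{>j}$ has been defined, put
\[
p_j(o;G_{\le j})=\P(\omega_{>j}=o\mid G_{\le j}),\qquad
I_j=\big\lfloor-\log p_j(\omega_{>j};G_{\le j})\big\rfloor .
\]
This also defines $I_0$, and we set $p_q=1$. The labels take countably many
values, so each $I_j$ is almost surely finite. Write
$\omega=(\omega_1,\ldots,\omega_q)$, and note that $I_0$ is a function of $\omega$.

The labels $\omega_{<j}$ are functions of $G_{<j}$ and $\omega_{\ge j}$. So the
law $\nu_j$ of $G_j$ given $(\omega,G_{<j})$ is also its law given
$(\omega_{\ge j},G_{<j})$. By Bayes' formula,
\[
\frac{d\nu_j}{d\gamma}(g)=
\frac{\mathbf 1\big\{v_j(G_{<j},g)=v_j,\
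\lfloor-\log p_j(\omega_{>j};G_{<j},g)\rfloor=I_j\big\}\,
p_j(\omega_{>j};G_{<j},g)}{p_{j-1}(\omega_{\ge j};G_{<j})},
\]
where the labels are held fixed. The numerator is at most $e^{-I_j}$, and the
denominator exceeds $e^{-I_{j-1}-1}$. Hence
\begin{equation}\label{eq:dens}
\nu_j\le e^{\kappa_j}\gamma,\qquad\kappa_j=I_{j-1}-I_j+1 .
\end{equation}
The important point is that $\kappa_j$ depends only on $\omega$. The denominator
is the $\gamma$-integral of the numerator, so we also have $I_{j-1}\ge I_j$.

By this monotonicity, on $\{I_j=i\}$ the sequence $\omega_{>j}$ belongs to a fixed
set of at most $|\cN|^{q-j}\binom{i+q-j}{i}$ sequences. On the same event, its
conditional probability given $G_{\le j}$ is at most $e^{-i}$. Thus
$\P(I_j=i)\le(2|\cN|)^{q-j}(2/e)^i$, and
\begin{equation}\label{eq:info}
\E\sum_{i>j}\kappa_i=\E I_j+q-j\le C(q-j)\log(2|\cN|).
\end{equation}

\proofpart{3: steering an independent noise}
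Put $r_j=2\sqrt{\kappa_j+2\log(1/\tau)}$. If $\nu_j(E)>\tau$, then
$\gamma(E)\ge\tau e^{-\kappa_j}$ by \eqref{eq:dens}, and so
$\gamma(E^{r_j})\ge1-\tau$ by (F2). Hence $\nu_j(E)\le\gamma(E^{r_j})+\tau$ for
every Borel set $E$.

Apply (F3) on each event on which $\omega$ is constant, with $\mathcal H$
generated by $G_{<j}$. This gives a kernel from which we draw $G_j'$ given
$(\omega,G_{\le j})$, using fresh randomness for each $j$. Let $\cG_j$ be generated
by $(\omega,G_{\le j},G'_{\le j})$. The law of $G_j$ given $\cG_{j-1}$ is still
$\nu_j$. Therefore $G_j'$ is standard Gaussian and independent of $\cG_{j-1}$, and
$\P(|G_j-G_j'|>r_j)\le\tau$.

Let $u_j=(G_j-G_j')\mathbf 1\{|G_j-G_j'|\le r_j\}$. Both $G_j$ and $G_j'$ are
marginally standard Gaussian, so $\E|G_j-G_j'-u_j|\le2\sqrt{d\tau}$. Define
\[
Y_j'=L\sum_{i\le j}v_i
+\sum_{i\le j}\Big(\sqrt L\,G_i'+L\big(a_i-v_i+u_i/\sqrt L\big)\Big).
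\]
Then $\E\Phi(Y')\le\E\Phi(Y)+2q\sqrt{Ld\tau}\le U_{q,L}(A)+1$. The first sum in
$Y_j'$ is $\cG_0$-measurable, as is $r_j$. Lemma~\ref{lem:avg} therefore provides
a path $\bar Y$, driven by $G'$, with $\E\Phi(\bar Y)\le U_{q,L}(A)+1$ and controls
\[
\bar a_i(G'_{\le i})\in(1+\delta)A'+\bar\rho_i\B_2,\qquad
\bar\rho_i=\E r_i/\sqrt L .
\]
The numbers $\bar\rho_i$ are deterministic. By \eqref{eq:info},
\begin{equation}\label{eq:suffix}
\sum_{i>j}\bar\rho_i^2\le(q-j)\rho^2\quad\text{for }0\le j<q,\qquad
\rho^2=\frac{Cb^4\Lambda}{\delta^2L}.
\end{equation}
For $C_3$ large, $\rho\sqrt{2/\delta}\le\delta/(2b)$, and so
$\rho\sqrt{2/\delta}\,\B_2\subseteq\delta A'$.

\proofpart{4: terminal discrepancy}
Write $\bar a_i=a_i'+y_i$, where $a_i'$ is the nearest point of $(1+\delta)A'$, so
that $|y_i|\le\bar\rho_i$. We postpone the part of $y_i$ which is too fast. Set
$Q_0=0$, let $\tilde y_i$ be the projection of $Q_{i-1}+y_i$ onto $\rho\B_2$, and
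put $Q_i=Q_{i-1}+y_i-\tilde y_i$. Then $|Q_i|\le(|Q_{i-1}|+\bar\rho_i-\rho)_+$. By
\eqref{eq:suffix} and the Cauchy--Schwarz inequality,
\[
|Q_m|\le\max_{0\le j\le m}\sum_{i>j}(\bar\rho_i-\rho)=0 .
\]
The adapted controls $a_i'+\tilde y_i\in(1+2\delta)A'$ thus reach the same final
value as $\bar Y$. This proves \eqref{eq:goal}.

\proofpart{5: prefix discrepancy}
Let $l$ be uniform on $\{0,\ldots,w-1\}$ and independent of $G'$. For
$1\le j\le m$,
\[
\bar Y_{l+j}=\bar Y_l+\sum_{i\le j}\big(\sqrt L\,G'_{l+i}+L\bar a_{l+i}\big),
\]
and the maximum seminorm of this sequence is at most $\Phi(\bar Y)$. Apply
Lemma~\ref{lem:avg} in the filtration generated by $(l,G'_{\le l+j})$, with
$z_j=\bar Y_l$ and $\rho_i=\bar\rho_{l+i}$. By \eqref{eq:suffix},
\[
\E\bar\rho_{l+i}\le\Big(\frac1w\sum_{j\le q}\bar\rho_j^2\Big)^{1/2}
\le\rho\sqrt{2/\delta}.
\]
The averaged controls therefore lie in $(1+2\delta)A'$, which proves
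\eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to treat $\delta\le1/10$, with $C\delta V_n$ in place of $\delta V_n$.

\proofpart{1: reductions}
Suppose that $\tilde X$ is a function of $X$. A signing for $\tilde X$ is then a
signing for $X$. Conversely, a signing for $X$ is a randomized signing for
$\tilde X$, since the player can sample $X_k$ given $\tilde X_k$. In either case,
\begin{equation}\label{eq:approx}
\E|\Phi(S)-\Phi(\tilde S)|\le n\,\E|X-\tilde X| .
\end{equation}
Rounding each coordinate to a fine grid and standardizing makes the right side
arbitrarily small, and at most doubles $b$. So we may assume that $X$ has finite
support.

If $L>n$, then $V_n\le2\sqrt n\,\ell\le\Delta$ and
$\Phi(S)\le n\max_k\|X_k\|$, and the theorem follows from \eqref{eq:max}. Assume
now that $L\le n$. Divide the first $mL$ steps into $m$ blocks of length $L$. Let
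$B_j=S_{jL}-S_{(j-1)L}$, and let $M_j$ be the martingale part of $B_j$, as in
Lemma~\ref{lem:mart}. Then $B_j-M_j\in L\cZ$, and
\begin{equation}\label{eq:skel}
|\Phi(S)-\Psi(B_1,\ldots,B_m)|\le L\max_k\|X_k\| .
\end{equation}
By \eqref{eq:par} and Lemma~\ref{lem:zonoid}, $r\B_2\subseteq\delta L\cZ$.

\proofpart{2: achievability}
Take $t=(1+2\delta)L$ and $A=(1-3\delta)\cZ$, so that
$tA+r\B_2\subseteq L\cZ$. Let $J_j$ be the functions \eqref{eq:dp} for
$U=U_{m,t}(A)$.

The algorithm maintains drifts $\beta_j\in\cZ$, with $\beta_0=0$, and auxiliary
increments $x_j$. Before block $j$, it chooses $f$ with $|f|\le1$ and
$\E[f(X)X]=\beta_{j-1}$. Within the block, it takes $\eps_k=1$ with probability
$(1+f(X_k))/2$. Hence $B_j=M_j+L\beta_{j-1}$. At the end of the block, it chooses
$\beta_j\in\cZ$ to minimize $J_j(x_{<j},M_j+L\beta_j)$, and sets
$x_j=M_j+L\beta_j$. Signs after time $mL$ are arbitrary.

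Condition on the earlier blocks, and put
$H(y)=\min_{a\in A}J_j(x_{<j},y+ta)$. Then $H\in\cC$, and
\[
J_j(x_{\le j})\le H_r(M_j),\qquad P_tH(0)=J_{j-1}(x_{<j}).
\]
Summing \eqref{eq:up} over the blocks gives $\E(\Psi(x)-U)_+\le Cn\tau$. Further,
$\sum_{i\le j}x_i=S_{jL}+L\beta_j$, so $\Psi(B_1,\ldots,B_m)\le\Psi(x)+L$. By
\eqref{eq:skel} and \eqref{eq:max},
\begin{equation}\label{eq:ach}
\E\big(\Phi(S)-U_{m,(1+2\delta)L}((1-3\delta)\cZ)-CLb\sqrt\Lambda\,\ell\big)_+
\le Cn\tau .
\end{equation}

\proofpart{3: converse}
Fix any online signing. Take $t=(1-\delta)L$, $A=(1+5\delta)\cZ$ and
$\theta=\sqrt{s/t}$, which is at most $\delta$ by \eqref{eq:par}. The set
$A_0=L\cZ+\theta tA$ satisfies $A_0+r\B_2\subseteq tA$, because
$1+\delta\le(1-\delta)^2(1+5\delta)$. Let $J_j$ now be the functions \eqref{eq:dp}
for $U=U_{m,t}(A)$.

Let $y_j=\sqrt t\,G_j+ta_j$ be the increments of an optimally controlled path for
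$U$, independent of the inputs and signs. Put $x_j=B_j+\theta y_j$, so that
$x_j\in M_j+\sqrt s\,G_j+A_0$. Condition on the earlier blocks and on $G_{<j}$, and
put $H(y)=\min_{a\in A_0}J_j(x_{<j},y+a)$. Then $H\in\cC$, and
\[
J_j(x_{\le j})\ge H(M_j+\sqrt s\,G_j),\qquad P_tH_r(0)\ge J_{j-1}(x_{<j}).
\]
Integrating over $G_j$ alone, we find that
\[
\E_{G_j}J_j(x_{\le j})\ge P_sH(M_j)\ge J_{j-1}(x_{<j})-R_j,\qquad
R_j=\big(P_tH_r(0)-P_sH(M_j)\big)_+ .
\]
By \eqref{eq:down}, $\E R_j\le CL\tau$. Let $\E_G$ denote integration over all of
the $G_j$, with the inputs and signs fixed. Summing over $j$ and using the triangle
inequality for $\Psi$,
\[
U-\sum_j\E_GR_j\le\E_G\Psi(x)\le\Psi(B_1,\ldots,B_m)+\theta U .
\]
Together with \eqref{eq:skel} and \eqref{eq:max}, this gives
\begin{equation}\label{eq:conv}
\E\big((1-\delta)\,U_{m,(1-\delta)L}((1+5\delta)\cZ)
-CLb\sqrt\Lambda\,\ell-\Phi(S)\big)_+\le Cn\tau .
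\end{equation}

\proofpart{4: conclusion}
By Lemma~\ref{lem:disc}, the two values of $U$ in \eqref{eq:ach} and
\eqref{eq:conv} are within $C\delta V_n(\cZ)+CL\ell$ of $V_n(\cZ)$. By
Lemma~\ref{lem:zonoid}, we may apply Lemma~\ref{lem:sparse} to $\cZ$ and $c_0\B_2$
in both orders. Hence
\[
|V_n(\cZ)-V_n|\le C\delta V_n+CL\ell .
\]
Finally, $Lb\sqrt\Lambda\le C\delta^{-5}b^7\Lambda^4$ and $n\tau\le C\ell/(nd)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:simple}]
Put $\Lambda_0=\log(2nd)$. Clip each coordinate at $\pm C_K\Lambda_0$ and
standardize it. The resulting vector $\tilde X$ has coordinates bounded by
$b=C_K\Lambda_0$, after enlarging $C_K$, and satisfies
$\E|X-\tilde X|\le(2nd)^{-10}$. By \eqref{eq:approx}, both conclusions of
Theorem~\ref{thm:main} hold for $X$ with
\[
\Delta=\delta V_n+C_K\delta^{-5}\Lambda_0^{11}\ell .
\]
Take $\delta=(\ell\Lambda_0^{11}/V_n)^{1/6}$, which is at most one by
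\eqref{eq:eta}. If the constant in \eqref{eq:eta} is large enough, then
$\Delta+C\ell\le\eta V_n$. The bound on $D_n(X)$ follows at once, and the
probability bounds follow from Markov's inequality.
\end{proof}

\begin{proof}[Proof of \eqref{eq:lower} and Corollary~\ref{cor:general}]
Put $T=(n\wedge k_*)/4$. By Lemma~\ref{lem:disc} and the triangle inequality,
\[
V_n\ge V_T(c_0\B_2)\ge\sqrt T\,\ell-c_0T\sigma\ge\tfrac12\sqrt T\,\ell .
\]
Substitute this in \eqref{eq:eta}, and apply Proposition~\ref{pro:simple} to both
$X$ and $G$.
\end{proof}

\subsection{Applications}

Both proofs use the fact that $V_n$ increases with the seminorm, so that
\eqref{eq:lower} may be applied to any smaller seminorm.

\begin{proof}[Proof of Corollary~\ref{cor:sym}]
Normalize so that $\|(1,\ldots,1)\|=1$. Symmetry and convexity give
$d^{-1}\sum_i|x_i|\le\|x\|\le\max_i|x_i|$. The norm on the left has Gaussian mean
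$c_0$ and Dvoretzky dimension $c_0^2d$, so $V_n\ge c\sqrt{n\wedge d}$. The upper
bound gives $\ell\le\sqrt{2\log2d}$. The left side of \eqref{eq:eta} is therefore
at most $C_K\log^{23/12}(2nd)\,(n\wedge d)^{-1/12}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:matrix}]
Normalize so that $N(I_p)=1$. With $\|\cdot\|_{\mathrm{tr}}$ the trace norm, we have
$p^{-1}\|M\|_{\mathrm{tr}}\le N(M)\le\|M\|_{\mathrm{op}}$. Hence
$\ell\le\E\|M(G)\|_{\mathrm{op}}\le C\sqrt p$. The Frobenius norm satisfies
$\|M(x)\|_{\mathrm F}=\sqrt2\,|x|$ and
$\|M\|_{\mathrm F}^2\le\|M\|_{\mathrm{tr}}\|M\|_{\mathrm{op}}$. By the
Cauchy--Schwarz inequality, $\E\|M(G)\|_{\mathrm{tr}}\ge cp^{3/2}$. Also
$\|M(x)\|_{\mathrm{tr}}\le\sqrt{2p}\,|x|$. So the norm
$p^{-1}\|M(x)\|_{\mathrm{tr}}$ has Gaussian mean at least $c\sqrt p$ and Dvoretzky
dimension at least $cp^2$. By \eqref{eq:lower},
$V_n\ge c\,\ell\sqrt{n\wedge p^2}$, and \eqref{eq:eta} follows.
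\end{proof}

\end{document}
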